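# Cohomology of the differential fundamental group of homogeneous varieties, and constancy of irregularity

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Effaceable classes, fibrations in curves, topological obstructions.
3. Constant irregularity and coherence of the Gauss–Manin connection.
4. Avoiding turning points by a change of variables.
5. Anti-affine groups, and absence of confluence.
6. Homogeneous varieties.
7. Around the general case.

*Abstract.* We prove that the de Rham cohomology of every algebraic integrable connection on complex affine space, regular or not, is the cohomology of the differential fundamental group. More generally, a variety homogeneous under a connected algebraic group has this property if and only if it is topologically aspherical. The proof rests on a Bertini theorem, which provides a fibration in curves along which the irregularity of a given connection is constant. We also exhibit a contractible quasi-affine variety for which the property fails.

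## 1. Introduction.

**1.1.** This article is about the $K(\pi,1)$ problem for linear differential systems with arbitrary singularities at infinity.

Let $X$ be a smooth connected complex algebraic variety. By a *connection* on $X$ we mean an algebraic vector bundle with an integrable connection. No regularity is assumed. Connections form a Tannakian category, whose group $\pi(X)$ at a base point $x$ is the *differential fundamental group*. For every connection $E$ there are comparison maps
$$H^i(\pi(X),E_x)\longrightarrow H^i_{dR}(X,E).\tag{1.1.1}$$
They are bijective for $i\le 1$ (cf. [EH]). One calls $X$ a *de Rham $K(\pi,1)$* if they are bijective for all $i$ and all $E$. Curves other than $\mathbf P^1$ have this property ([EH], [BHT]).

In characteristic $p$, P. Achinger proved that affine space is an étale $K(\pi,1)$, and deduced the same for all connected affine schemes [Ac]. The main step is a Bertini theorem: after an automorphism of $\mathbf A^n$, the direct images of a given local system by $\mathbf A^n\to\mathbf A^{n-1}$ are again local systems. The analogy between wild ramification and irregularity raises two questions. Is $\mathbf A^n_{\mathbf C}$ a de Rham $K(\pi,1)$? More generally, do irregular connections create any obstruction beyond those which come from topology?

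We answer the first question, and the second for all homogeneous varieties (6.1.1):

*A variety homogeneous under a connected algebraic group, linear or not, is a de Rham $K(\pi,1)$ if and only if it is topologically aspherical.*

This covers affine spaces, tori, solvable linear groups, semi-abelian varieties and vector extensions of abelian varieties. For arbitrary varieties, irregular connections do create obstructions: *there is a contractible smooth quasi-affine variety which is not a de Rham $K(\pi,1)$* (7.1.1).

**1.2.** For regular connections, the corresponding problem is topological, by Deligne's comparison theorem [De]. At the other extreme, if one allows all holonomic $\mathcal D$-modules, de Rham cohomology is always computed by Yoneda extensions, by a theorem of Beilinson [Be]. Neither result applies here, since we must construct irregular connections without introducing singularities on $X$.

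As in [Ac], we use Artin's method of fibrations in curves [SGA4, XI]. The obstacle is that the Gauss–Manin connection of an irregular connection acquires singularities where the irregularity of the fibres drops. For instance, the direct image of $(\mathcal O,d+d(xy))$ by $(x,y)\mapsto x$ is supported at the origin.

**1.3.** We therefore adapt the fibration to the connection (5.2.1). The problem reduces to products $N\times\mathbf G_m^a\times\mathbf A^b$, where $N$ is an algebraic group with only constant regular functions.

On $\mathbf G_m^a\times\mathbf A^b$ we use a change of variables of Nagata's type. At each end, it sends all the fibres to a single point at infinity, where the connection has a good formal structure by the theorem of Kedlaya and Mochizuki (§4).

On $N$ no such freedom is available. We show instead that if the Newton polygon of the fibres is not constant, then it drops along the zeros of a global regular function (§5). This extends to the lower slopes André's integrality result for the leading coefficients of the highest slope [An, 3.3].

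**1.4.** We do not settle the case of arbitrary affine varieties. The question which remains is stated in 7.3.

## 2. Effaceable classes, fibrations in curves, topological obstructions.

This section gathers formal preliminaries. Varieties are smooth, connected, and defined over $\mathbf C$ unless otherwise stated.

**2.1. Effaceable classes.** A class $c\in H^i_{dR}(X,E)$ is *effaceable* if it is killed by some injection of connections $E\hookrightarrow E'$. Classes of degree $1$ are effaceable, since they classify extensions of $\mathcal O_X$ by $E$.

Let $\mathcal P_X$ be the ind-connection corresponding to the regular representation of $\pi(X)$. It is a filtered union of connections containing $\mathcal O_X$. Both sides of (1.1.1) commute with filtered unions.

**Lemma 2.1.1.** *The following conditions are equivalent:*

*i) $X$ is a de Rham $K(\pi,1)$;*

*ii) $H^i_{dR}(X,E\otimes\mathcal P_X)=0$ for all $E$ and all $i\ge1$;*

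*iii) for all $E$, every class of degree $\ge 2$ is effaceable.*

**Proof.** The object $E\otimes\mathcal P_X$ is injective among ind-connections and contains $E$. Hence i) ⇒ ii) ⇒ iii).

Assume iii), and let $I$ be an injective ind-connection. A class in $H^i_{dR}(X,I)$, $i\ge1$, comes from a connection $E\subset I$ and dies in some $E'\supset E$. The inclusion $E\subset I$ extends to $E'$, so the class is zero. Thus the two sides of (1.1.1) are $\delta$-functors which agree in degree $0$ and vanish on injectives in positive degrees. This gives i). ∎

**2.2. Coverings and fibrations.**

**Lemma 2.2.1.** *Let $h:X'\to X$ be finite étale. Then $X$ is a de Rham $K(\pi,1)$ if and only if $X'$ is.*

**Proof.** If $h^*E\hookrightarrow E'$ kills $h^*c$, then $E\hookrightarrow h_*E'$ kills $c$. Conversely, suppose that $X$ is a de Rham $K(\pi,1)$, and let $E'$ be a connection on $X'$. Then
$$H^i_{dR}(X',E'\otimes h^*\mathcal P_X)=H^i_{dR}(X,h_*E'\otimes\mathcal P_X)=0\qquad(i\ge1),$$
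so the classes of $E'$ are effaceable. ∎

Let $f:X\to B$ be smooth and affine of relative dimension $1$. We write $R^qf_*E$, $q=0,1$, for the cohomology sheaves of $f_*(E\to E\otimes\Omega^1_{X/B})$. The Gauss–Manin connection makes them holonomic $\mathcal D_B$-modules [HTT, 3.2]. They are connections exactly when they are $\mathcal O_B$-coherent.

**Proposition 2.2.2.** *Suppose that for every connection $E$ on $X$ there is such a morphism $f:X\to B$, with $B$ a de Rham $K(\pi,1)$, for which $R^0f_*E$ and $R^1f_*E$ are connections. Then $X$ is a de Rham $K(\pi,1)$.*

**Proof.** By the projection formula, the Leray spectral sequence of $E\otimes f^*\mathcal P_B$ has terms
$$E_2^{pq}=H^p_{dR}(B,R^qf_*E\otimes\mathcal P_B).$$
They vanish for $p>0$ by 2.1.1, and for $q>1$. Hence $H^i_{dR}(X,E\otimes f^*\mathcal P_B)=0$ for $i\ge2$, and the classes of $E$ of degree $\ge2$ are effaceable. ∎

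Note that $f$ and $B$ may depend on $E$.

**2.3. Topological obstructions.** Let $E^\nabla$ be the local system of analytic horizontal sections of $E$, and $\tilde X$ the universal cover of $X(\mathbf C)$.

**Lemma 2.3.1.** *An effaceable class has zero image in $H^i(\tilde X,E^\nabla)$.*

Indeed, an injection of local systems splits on $\tilde X$. ∎

Let $\Lambda$ be a finitely generated abelian group, and $\mathcal U$ the space of polynomial functions on $\Lambda\otimes\mathbf C$. It is a union of finite-dimensional unipotent representations of $\Lambda$. For every finite-dimensional representation $V$,
$$H^i(\Lambda,V\otimes\mathcal U)=0\qquad(i\ge1).\tag{2.3.1.1}$$
To see this, reduce to the case where $V$ is a character. If $V$ is non-trivial, some $\lambda-1$, with $\lambda\in\Lambda$, is invertible on $V\otimes\mathcal U$, whereas it acts by zero on cohomology. If $V$ is trivial, the Künneth formula reduces the assertion to the surjectivity of $P(x)\mapsto P(x+1)-P(x)$ on $\mathbf C[x]$.

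**Proposition 2.3.2.** *1) An abelian variety is a de Rham $K(\pi,1)$.*

*2) Suppose that $\pi_1(X(\mathbf C))$ is abelian and acts trivially on the higher homotopy groups. If $X$ is a de Rham $K(\pi,1)$, then $\pi_i(X(\mathbf C))\otimes\mathbf Q=0$ for $i\ge2$.*

**Proof.** Put $\Lambda=\pi_1(X(\mathbf C))$. In 1), by GAGA, connections are representations of $\Lambda$, and their de Rham cohomology is the cohomology of $\Lambda$. It is effaceable by (2.3.1.1).

For 2), suppose that $i\ge2$ is minimal with $\pi_i\otimes\mathbf Q\ne0$. By the rational Hurewicz theorem, $H^j(\tilde X,\mathbf C)=0$ for $0<j<i$, and $H^i(\tilde X,\mathbf C)$ contains an invariant class $\alpha\neq0$. For a finite-dimensional subrepresentation $U\subset\mathcal U$ containing $1$, there is an exact sequence
$$H^i(X(\mathbf C),U)\to \big(H^i(\tilde X,\mathbf C)\otimes U\big)^\Lambda\to H^{i+1}(\Lambda,U).$$
By (2.3.1.1), $\alpha\otimes1$ lifts to the first term when $U$ is large enough. That term is the de Rham cohomology of the regular connection with monodromy $U$ [De, II.5.9, II.6.2]. By 2.3.1, the lift is not effaceable. ∎

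## 3. Constant irregularity and coherence of the Gauss–Manin connection.

The criterion of this section is in the line of Deligne's letter to Katz on semicontinuity [DMR]. We include a proof in the form we need.

**3.1. Statement.** Recall that the Newton polygon of a differential module over $K((x))$, with $K$ of characteristic zero, records its slopes and their multiplicities. The *irregularity* is the sum of the slopes, counted with multiplicity.

Let $f:X\to B$ be a torsor under $\mathbf G_a$ or $\mathbf G_m$. Its fibres have one or two points at infinity, which we call their *ends*. We say that $f$ is *adapted* to a connection $E$ if, at each end, the Newton polygon of $E|_{X_b}$ is independent of the closed point $b\in B$.

**Proposition 3.1.1.** *If $f$ is adapted to $E$, then $R^0f_*E$ and $R^1f_*E$ are connections, and their formation commutes with base change.*

**3.2. Proof of 3.1.1.** For a holonomic $\mathcal D_B$-module $M$ and a closed point $b$, let $\chi_b(M)$ be the Euler characteristic of the derived fibre $M\otimes^L_{\mathcal O_B}\mathbf C(b)$. It is finite and additive in $M$.

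**Lemma 3.2.1.** *If $\chi_b(M)$ is independent of $b$, then $M$ is a connection.*

**Proof.** The constant value is the generic rank of $M$. Suppose that the singular locus of $M$ is not empty. Let $b$ be a general point of one of its components, and $S$ a smooth transversal slice at $b$. Then $S$ is non-characteristic near $b$. The restriction of $M$ to $S$ is holonomic, and its characteristic variety contains $T_b^*S$. We may thus assume that $b$ is the only singular point of $M$.

Each simple constituent of $M$ is now either the Dirac module $\delta_b$, or the minimal extension of a connection $V$ on $B\setminus\{b\}$. We have $\chi_b(\delta_b)=(-1)^{\dim B}$. Let $j$ be the inclusion of $B\setminus\{b\}$.

If $\dim B\ge2$, then $j_*V$ is coherent, hence a connection. So $\delta_b$ must occur, and $\chi_b(M)$ differs from the rank. This is a contradiction.

If $\dim B=1$, the quotient of $j_*V$ by the minimal extension is $\delta_b^{\,m}$, where $m$ is the dimension of the space of formal horizontal sections of $V^\vee$ at $b$. Since $\chi_b(j_*V)=0$, the minimal extension has $\chi_b=m$. Now $m\le\operatorname{rk}V$, with equality only if $V$ extends to a connection across $b$. Thus every constituent satisfies $\chi_b\le\operatorname{rk}$, and the inequality is strict for those which are singular at $b$. This is again a contradiction. ∎

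The natural map $f^*R^0f_*E\to E$ is injective at the generic point, because horizontal sections independent over the constants are linearly independent. Its source is torsion free, so it is injective. By faithful flatness, $R^0f_*E$ is coherent.

The relative de Rham complex is flat over $\mathcal O_B$. Together with Deligne's index formula [De, II.6.21], this gives
$$\operatorname{rk}R^0f_*E-\chi_b(R^1f_*E)=\chi_{dR}(X_b,E)=\chi(X_b)\operatorname{rk}E-\sum_{\text{ends}}\operatorname{ir}(E|_{X_b}).$$
The right side is constant. By 3.2.1, $R^1f_*E$ is a connection. Both cohomology sheaves are then locally free, so they commute with base change. ∎

## 4. Avoiding turning points by a change of variables.

In this section the ground field is any algebraically closed field $K$ of characteristic zero. This generality will be used in §5.

**4.1. Statement.** Let $Y=\mathbf G_m^a\times\mathbf A^b$, with $n=a+b\ge1$. Let $x_1,\dots,x_n$ be the coordinates, the first $a$ being invertible. For an integer $d\geq1$, put $t=x_1$ and $d_i=d^{\,i-1}$. For $2\le i\le n$, put
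$$x_i'=\begin{cases}x_i\,t^{-d_i}&\text{if } i\le a,\\ x_i-t^{d_i}-t^{-d_i}&\text{if } i>a\ge1,\\ x_i-t^{d_i}&\text{if } a=0.\end{cases}$$
Then $(t,x'_2,\dots,x'_n)$ is an automorphism of $Y$. Hence $f_d=(x_2',\dots,x_n')$ is a trivial torsor $Y\to Y'$ under $\mathbf G_m$ or $\mathbf G_a$, whose base is of the same kind as $Y$.

**Theorem 4.1.1.** *Let $E$ be a connection on $Y$, and let $d$ be large enough. At each end, the Newton polygon of the restriction of $E$ to $f_d^{-1}(c)$ is the same for all points $c$ of $Y'$, with values in any extension of $K$.*

**4.2. A particular case.** For $Y=\mathbf A^n$, an adapted projection can be found more simply. Outside a proper closed subset of the hyperplane at infinity, the set of turning points, all germs of transversal curves give the same Newton polygon [An, 3.4.1, 3.4.3]. Parallel lines meet this hyperplane transversally at one and the same point. So a general linear projection is adapted to $E$. In characteristic $p$, linear projections do not suffice [Ac].

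On a torus, the orbits of a one-parameter subgroup sweep out a whole boundary divisor, and this argument no longer applies.

**4.3. Arcs of lexicographic order.** We use the following form of the theorem of Kedlaya and Mochizuki ([Ke, 8.1.3], [Mo]).

*Let $E$ be a connection on a smooth $K$-variety $U$. There are a smooth proper variety $Z$ and a strict normal crossings divisor $D\subset Z$, with $Z\setminus D$ a dense open subset of $U$, having the following property. Let $z\in Z$ be a closed point and $u_1\cdots u_k=0$ a local equation of $D$. After adjoining roots of the $u_i$, the formal completion of $E$ at $z$ is a finite sum*
$$\bigoplus_\alpha\,(\mathcal O,d+d\phi_\alpha)\otimes R_\alpha .$$
*Here $R_\alpha$ is regular, and $\phi_\alpha$ is the product of a unit and a monomial $\prod u_i^{-m_{\alpha i}}$, with $m_{\alpha i}\in\mathbf Q_{\ge0}$.*

Consider a formal arc $\gamma$ centred at $z$, whose generic point lies outside $D$. Each $R_\alpha$ has a logarithmic lattice, so its inverse image is regular. The slopes of $\gamma^*E$ are therefore the numbers
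$$\sum_i m_{\alpha i}\operatorname{ord}\gamma^*u_i,\quad\text{with multiplicities }\operatorname{rk}R_\alpha .\tag{4.3.1.1}$$

Fix signs $\epsilon_1,\dots,\epsilon_n$, and put $w(d)=(\epsilon_1d_1,\dots,\epsilon_nd_n)$.

**Lemma 4.3.1.** *Let $E$ be a connection on $\mathbf G_m^n$, and let $d$ be large enough. The Newton polygon of $\gamma^*E$ is the same for all fields $K'\supset K$ and all points $\gamma\in\mathbf G_m^n(K'((s)))$ whose coordinates have orders $w(d)$.*

In two variables, this is a consequence of Sabbah's theorem on toric blow-ups [Sa, III.4.3.1], [An, 5.4.1, 5.5.3].

**Proof.** Order $\mathbf Z^n$ by declaring $m\succ0$ when $\langle w(d),m\rangle>0$ for all large $d$. This is a total order. For a Laurent polynomial $P\neq0$, let $v(P)$ be its smallest exponent. Then $v$ extends to a valuation of $K(x_1,\dots,x_n)$ with residue field $K$. Its centre on $Z$ is therefore a closed point $z$.

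Choose an affine neighbourhood $Z^0$ of $z$ on which $D$ is given by $u_1\cdots u_k=0$. Choose non-zero generators $g_1,\dots,g_l$ of the $K$-algebra $\mathcal O(Z^0)$ which vanish at $z$ and include the $u_i$. Then $v(g_j)\succ0$. Finally, choose a Laurent polynomial $h\ne0$ such that the open subset $\{h\ne0\}$ of the torus lies in $Z^0\setminus D$. Write $g_j=P_j/h^e$, with $P_j$ a Laurent polynomial.

For $d$ large, the following two conditions hold:

- for $P=h,P_1,\dots,P_l$, the form $\langle w(d),\cdot\rangle$ attains its minimum on the exponents of $P$ only at $v(P)$;
- $\langle w(d),v(g_j)\rangle>0$ for all $j$.

Let $\gamma$ be as in the statement. By the first condition, $\operatorname{ord}P(\gamma)=\langle w(d),v(P)\rangle$ for each of these $P$. In particular $h(\gamma)\ne0$, and
$$\operatorname{ord}g_j(\gamma)=\langle w(d),v(g_j)\rangle>0 .$$
Thus $\gamma$ extends to an arc of $Z^0$ centred at $z$, and the orders of the $u_i$ along it do not depend on $\gamma$. We conclude by (4.3.1.1). ∎

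**4.4. Proof of 4.1.1.** Parametrize $f_d^{-1}(c)$ by $t$. At $t=\infty$, the coordinate $x_i$ has order $-d_i$ for every $i$. If $a\ge1$, there is a second end $t=0$, where $x_i$ has order $d_i$ for $i\le a$ and $-d_i$ for $i>a$. These orders do not depend on $c$. It remains to apply 4.3.1 to the restriction of $E$ to $\mathbf G_m^n$, for these two choices of signs. ∎

## 5. Anti-affine groups, and absence of confluence.

We return to the ground field $\mathbf C$. Lemma 5.1.1 replaces the change of variables of §4 on groups with no regular functions.

**5.1. Where the Newton polygon drops.** We use the following standard facts of Turrittin–Levelt theory (cf. [An, §2]). Let $M$ be a differential module over $K((x))$, let $\sigma\ge0$ be an integer, and put $\delta=x^\sigma\nabla(x\frac d{dx})$.

- The slopes of $M$ are $\le\sigma$ if and only if some lattice is stable under $\delta$. In that case, the iterates under $\delta$ of any lattice stay in a fixed lattice.
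- Suppose $\sigma>0$, and reduce $\delta$ modulo $x$ on a stable lattice. The non-zero eigenvalues are the leading coefficients of the terms of slope $\sigma$ in the Turrittin–Levelt decomposition. Their number, with multiplicities, is the multiplicity of the slope $\sigma$.

Let $B$ be a variety with generic point $\eta$, and $E$ a connection on $B\times\mathbf G_m$, with coordinate $x$ on $\mathbf G_m$. For a point $b\in B$, closed or not, let $NP_b$ be the Newton polygon of the fibre at $x=0$.

**Lemma 5.1.1.** *If $NP_b$ is not constant, there is a non-zero, non-invertible function $h\in\mathcal O(B)$ such that $NP_b\ne NP_\eta$ at every generic point $b$ of the divisor $h=0$.*

The first step of the proof is a variant of [An, 3.3.1, 3.3.2]. The second is a variant of the decomposition lemma of Levelt and van den Essen [LvdE].

**Proof.** After ramification in $x$, the generic slopes are integers. For each generic slope $\sigma>0$, let $h_\sigma\in\mathbf C(B)^\times$ be the product, with multiplicities, of the leading coefficients of slope $\sigma$.

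Let $\operatorname{Spec}A$ be an affine open subset of $B$. Let $M$ be a direct summand of the differential module $E\otimes A((x))$, whose generic fibre is the part of slopes $\le\sigma$. For the highest slope, $M$ is the whole module.

*Step 1: $h_\sigma\in A$, and the multiplicity of $\sigma$ in $M$ drops at the generic points of $h_\sigma=0$.*

Start from a finitely generated $A[[x]]$-submodule which spans $M$. Its iterates under $\delta$ have bounded pole order, since this can be checked over the fraction field of $A$. They therefore generate a finitely generated $A[[x]]$-module. Let $\mathbb M\subset M$ be its double dual, which is again stable under $\delta$.

The ring $A[[x]]$ is regular and $\mathbb M$ is reflexive. Hence $\mathbb M/x\mathbb M$ is torsion free over $A$, and $\mathbb M$ is free at the primes of height $\le2$. The operator $\delta$ induces an $A$-linear endomorphism $\Theta$ of $\mathbb M/x\mathbb M$. Its characteristic polynomial has the form
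$$T^kq(T),\qquad q(0)=\pm h_\sigma .$$
Since $A$ is normal, $q\in A[T]$. In particular $h_\sigma\in A$.

Let $\mathfrak p\subset A$ be a prime of height one containing $h_\sigma$. As $\mathbb M$ is free at $(\mathfrak p,x)$, it specializes to a stable lattice in the fibre, with characteristic polynomial $T^kq(T)$ modulo $\mathfrak p$. This has fewer than $\deg q$ non-zero roots, so the multiplicity of $\sigma$ drops.

*Step 2: if $h_\sigma\in A^\times$, then $M=M'\oplus M''$, where every fibre of $M'$ is purely of slope $\sigma$, and the generic slopes of $M''$ are $<\sigma$.*

The operator $\delta$ acts as $\Theta$ on each $x^i\mathbb M/x^{i+1}\mathbb M$. Hence $(T^kq)^r$ annihilates $\delta$ on $\mathbb M/x^r\mathbb M$. Since $T$ and $q$ generate the unit ideal of $A[T]$, this quotient is the direct sum of a part where $\delta$ is bijective and a part where it is nilpotent. They are the image and the kernel of $\delta^m$ for $m$ large.

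Both parts are stable under $x$. Indeed, writing $\delta$ also for the derivation $x^{\sigma+1}\frac d{dx}$, we have
$$\delta^m(xe)=\sum_i\binom mi\delta^i(x)\,\delta^{m-i}(e),\qquad x\,\delta^m(e)=\sum_i(-1)^i\binom mi\delta^{m-i}\big(\delta^i(x)\,e\big),$$
and $\delta^i(x)$ is divisible by $x^{i+1}$.

Passing to the limit over $r$ gives $\mathbb M=\mathbb M'\oplus\mathbb M''$, with $\Theta$ bijective on the first summand and nilpotent on the second. In any fibre, the image of $\mathbb M'$ spans a stable lattice on whose reduction $\delta$ is surjective, hence bijective. This proves Step 2.

*Conclusion.* Run through the positive slopes in decreasing order. As long as $h_\sigma\in\mathcal O(B)^\times$, Step 2 splits off, on every affine open subset, a summand with constant Newton polygon. If this succeeds for all positive slopes, the remaining summand is generically regular. It then has a finitely generated stable lattice for $\sigma=0$, so all its fibres are regular, and $NP_b$ is constant.

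Otherwise, let $\sigma$ be the first slope with $h_\sigma\notin\mathcal O(B)^\times$. Step 1, applied on every affine open subset, shows that $h=h_\sigma$ has the required properties. ∎

**5.2. The Bertini theorem.** A connected algebraic group $N$ is *anti-affine* if $\mathcal O(N)=\mathbf C$. Such a group is commutative, and its quotients are anti-affine [Br]. Let us call *split* a variety of the form
$$X=N\times\mathbf G_m^a\times\mathbf A^b,\qquad N\text{ anti-affine}.$$

**Theorem 5.2.1.** *Let $X$ be a split variety which is not proper, and $E$ a connection on $X$. There is a torsor $f:X\to B$ under $\mathbf G_a$ or $\mathbf G_m$, with $B$ split, which is adapted to $E$. In particular the $R^qf_*E$ are connections, and commute with base change.*

**Proof.** Suppose first that $a+b>0$, and write $X=N\times Y$. Let $K$ be an algebraic closure of $\mathbf C(N)$. Apply 4.1.1 to the connection induced by $E$ on $Y_K$, and put
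$$f=\mathrm{id}\times f_d:\ N\times Y\to B=N\times Y'.$$
At each end, $NP_b=NP_\eta$ for every point $b\in B$ lying over the generic point of $N$.

If $NP_b$ were not constant on $B$, 5.1.1 would provide a function $h\in\mathcal O(B)=\mathcal O(Y')$. Its divisor is the product of $N$ by a non-empty divisor of $Y'$. Its generic points therefore lie over the generic point of $N$, which is a contradiction.

Suppose now that $X=N$. Since $N$ is not proper, it contains a closed subgroup $H$ isomorphic to $\mathbf G_a$ or $\mathbf G_m$. Take $f:N\to N/H$. The inverse image of $E$ under the multiplication $N\times H\to N$ is a family, parametrized by $N$, whose members are the restrictions of $E$ to the fibres of $f$. Every non-zero function on $N$ is invertible, so by 5.1.1 the Newton polygons are constant.

The last assertion is 3.1.1. ∎

**Corollary 5.2.2.** *Every split variety is a de Rham $K(\pi,1)$.*

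**Proof.** A proper split variety is an abelian variety, possibly a point, and 2.3.2 applies. The general case follows by induction on the dimension, from 5.2.1 and 2.2.2. ∎

## 6. Homogeneous varieties.

**6.1. Statement.**

**Theorem 6.1.1.** *Let $X$ be homogeneous under a connected complex algebraic group $G$. The following conditions are equivalent:*

*i) $X$ is a de Rham $K(\pi,1)$;*

*ii) $X(\mathbf C)$ is aspherical;*

*iii) $\pi_i(X(\mathbf C))\otimes\mathbf Q=0$ for $i\ge2$;*

*iv) some finite étale cover of $X$ is split.*

*In particular, $G$ itself is a de Rham $K(\pi,1)$ if and only if its largest connected affine subgroup is solvable.*

**Corollary 6.1.2.** *Under these conditions, the functor from the bounded derived category of connections on $X$ to that of $\mathcal D_X$-modules is fully faithful. The group $\pi(\mathbf G_m^a\times\mathbf A^b)$ has cohomological dimension $a+b$.*

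**Proof.** The first assertion follows from $\operatorname{Ext}^i_{\mathcal D_X}(E,F)=H^i_{dR}(X,E^\vee\otimes F)$. For the second, de Rham cohomology of an affine variety vanishes above the dimension. By the Künneth formula, it is non-zero in degree $a+b$ for $(\mathcal O,\,d+d\sum_{i>a}x_i^2)$. ∎

For affine space, the theorem is a Poincaré lemma. Let $\mathcal R$ be the $\mathbf C[x_1,\dots,x_n]$-algebra of entire functions generated by the coordinates of solutions of integrable systems $dy=\Omega y$, where $\Omega$ is a matrix of polynomial $1$-forms.

**Corollary 6.1.3.** *Every closed form of positive degree on $\mathbf C^n$ with coefficients in $\mathcal R$ has a primitive with coefficients in $\mathcal R$.*

**Proof.** Vector bundles on $\mathbf A^n$ are trivial. So $\mathcal R$ is the union of the Picard–Vessiot rings of all connections on $\mathbf A^n$, that is, the ring of sections of $\mathcal P_{\mathbf A^n}$. Apply 2.1.1 ii) to $E=\mathcal O$. ∎

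**6.2. Proof of 6.1.1.** Condition iv) implies i) by 5.2.2 and 2.2.1. It implies ii), because the universal cover of a split variety is a vector space. Clearly ii) implies iii).

We may assume that $G$ acts faithfully. The stabilizer $H$ of a point is then affine (cf. [Br, §3]). Each of the four conditions is unchanged by a finite étale cover; for i) this is 2.2.1, and for iv) we only need that it descends. So we may assume $H$ connected.

The fundamental group of $G/H$ is then abelian and acts trivially on the higher homotopy groups [St, §16]. Hence i) implies iii), by 2.3.2.

It remains to prove iii) ⇒ iv). We use three structure theorems:

- (Chevalley) $G$ has a largest connected affine subgroup $L$, and $G/L$ is an abelian variety [Br];
- (Rosenlicht) $G=N\cdot L$ for a central anti-affine subgroup $N$ [Br];
- (Rosenlicht) a variety homogeneous under a connected solvable linear group is isomorphic to some $\mathbf G_m^a\times\mathbf A^b$ [Ro, Theorem 5].

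We have $H\subset L$. Let $R$ be the radical of $L$, and $S$ a maximal connected semisimple subgroup of $H$. For $i\ge2$,
$$\pi_i(S)=\pi_i(H),\qquad \pi_i(G)=\pi_i(L)=\pi_i(L/R).$$
By iii), these groups all have the same rank. The dimension of a semisimple group is $\sum_{i\ge2}i\cdot\operatorname{rank}\pi_i$, by Hopf's theorem applied to a maximal compact subgroup. Hence $\dim S=\dim L/R$. As $S\cap R$ is finite, we get $L=RS$. So $R$ acts transitively on $F=L/H$.

Put $C=N\cap L$, with neutral component $C^0$. The map $N\times F\to X$ given by the action identifies $X$ with the quotient of $N\times F$ by the antidiagonal action of $C$. Thus
$$X'=(N\times F)/C^0$$
is a finite étale cover of $X$.

Since $C^0$ is central and the action is faithful, $C^0\cap H=1$. Hence $F\to F/C^0=L/C^0H$ is a torsor under $C^0$. Its base is homogeneous under $R$, so it is isomorphic to $\mathbf G_m^a\times\mathbf A^b$. The group $C^0$ is a product of copies of $\mathbf G_a$ and $\mathbf G_m$, and the base is affine with trivial Picard group. The torsor is therefore trivial, and $X'\cong N\times\mathbf G_m^a\times\mathbf A^b$.

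Finally, for $H=1$, the same computation shows that iii) is equivalent to $L=R$. ∎

## 7. Around the general case.

For varieties which are not homogeneous, asphericity is no longer sufficient.

**7.1. A contractible counter-example.** Consider
$$Q=\{x_1y_1+x_2y_2+z^2=1\}\subset\mathbf A^5,\qquad P=\{x_1=x_2=0,\ z=1\}\cong\mathbf A^2,\qquad W=Q\setminus P.$$
The variety $W$ is Winkelmann's quotient of $\mathbf A^5$ by a free action of $\mathbf G_a$ ([Wi], [AD]).

One can see directly that it is contractible. The space $Q(\mathbf C)$ retracts onto the $4$-sphere $\Sigma$ defined by $y_i=\bar x_i$, $z\in\mathbf R$. This sphere meets $P$ transversally in one point. By the Gysin sequence, $W(\mathbf C)$ is acyclic. It is simply connected because $P$ has complex codimension $2$.

In particular, regular connections on $W$ are trivial and have no higher cohomology.

**Theorem 7.1.1.** *The variety $W$ is not a de Rham $K(\pi,1)$.*

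**Proof.** For a connection $E$ on $Q$, the local system $E^\nabla$ is constant, and we identify it with its space of sections. Integration over $\Sigma$ gives a period map
$$\operatorname{per}:H^4_{dR}(Q,E)\to E^\nabla,$$
functorial in $E$. There is also the Gysin sequence
$$H^0_{dR}(P,E|_P)\to H^4_{dR}(Q,E)\to H^4_{dR}(W,E),$$
which maps to its topological counterpart. Since $\Sigma\cdot P=\pm1$, the period of the image of a horizontal section $s$ on $P$ is a non-zero constant multiple of the analytic continuation of $s$. Consequently:

(∗) *If a class vanishes on $W$, its period is a horizontal section whose restriction to $P$ is algebraic.*

Take $E=(\mathcal O,d+dy_1)$, so that $E^\nabla=\mathbf C\,e^{-y_1}$. Let $\omega$ be a non-zero $SO_5$-invariant $4$-form on $Q$. The rotations $(x_1,y_1)\mapsto(\lambda^{-1}x_1,\lambda y_1)$, $|\lambda|=1$, show that $\int_\Sigma y_1^k\,\omega=0$ for $k>0$. Hence
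$$\operatorname{per}[\omega]=\Big(\int_\Sigma e^{y_1}\omega\Big)e^{-y_1}=\Big(\int_\Sigma\omega\Big)e^{-y_1}\ne0 .$$

Suppose that an injection $\iota:E|_W\to E'$ kills $[\omega]|_W$. Since $P$ has codimension $2$, the direct image of $E'$ on $Q$ is coherent, hence a connection, and $\iota$ extends to it. By (∗), the section $e^{-y_1}\iota(1)$ is algebraic on $P$. But $\iota(1)$ is algebraic and vanishes nowhere, while $y_1$ is a coordinate on $P$. This is absurd, so $[\omega]|_W$ is not effaceable. ∎

**Remark 7.1.2.** By 6.1.1, $\mathbf A^5$ is a de Rham $K(\pi,1)$. The property therefore does not descend along $\mathbf G_a$-torsors, and is not an invariant of the $\mathbf A^1$-homotopy type.

**7.2. An affine example.** Even on an affine variety, topology does not decide which classes come from $\pi(X)$.

**Proposition 7.2.1.** *On the quadric $X=\{xy+z^2=1\}$, the connection $E=(\mathcal O,d+dz)$ has a class of degree $2$ which vanishes in $H^2(X(\mathbf C),E^\nabla)$ but is not effaceable.*

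**Proof.** The form $\omega=x^{-1}dx\wedge dz$ is regular on $X$. For $\lambda\in\mathbf C$, let $c_\lambda$ be the class of $(2-(\lambda-1)z)\,\omega$. The space $X(\mathbf C)$ retracts onto the sphere $y=\bar x$, $z\in\mathbf R$. Up to a non-zero constant, the period of $c_\lambda$ on this sphere is
$$\int_{-1}^1\big(2-(\lambda-1)z\big)e^z\,dz=\frac2e\,(e^2-\lambda).$$
Thus $c_{e^2}$ is topologically trivial. By 2.3.1, $c_\lambda$ is not effaceable for $\lambda\ne e^2$.

Now $X$, $E$ and $\omega$ are defined over $\mathbf Q$. The set of $\lambda$ for which $c_\lambda$ is effaceable is therefore stable under $\operatorname{Aut}(\mathbf C)$. Since $e^2$ is irrational, this set is empty. ∎

**7.3. The remaining question.** The variety of 7.1 is not affine, and that of 7.2 is not aspherical. In view of Achinger's theorem, it is natural to ask the following, which we leave open.

**Question 7.3.1.** *Is every contractible smooth affine complex variety a de Rham $K(\pi,1)$?*
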